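\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Dmax}{\mathcal D_{\mathrm{max}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\clsp}{clsp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linearization of elliptic boundary value problems]
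{A short proof of the linearization theorem for elliptic problems with $\lambda$-dependent boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrndt proved that second order elliptic problems whose boundary condition depends on the spectral parameter through an operator function $\tau$ are solved by the compressed resolvent of a selfadjoint operator in a Krein space. We give a short proof of this theorem in full generality. The main step is to realize $\tau$ as a Weyl function. We do this by one explicit formula, in which two auxiliary variables replace the splitting of $\tau$ into a strict and a constant part. The same formula shows that $\tau$ is always the Weyl function of an ordinary boundary triple.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\dR^n$, $n>1$, is a bounded domain with $C^\infty$-boundary and
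\[
\ell=-\sum_{j,k=1}^n\partial_j\,a_{jk}\,\partial_k+a .
\]
The coefficients belong to $C^\infty(\overline\Omega)$, the function $a$ is real, and the matrix $(a_{jk})$ is Hermitian with $\sum a_{jk}\xi_j\xi_k\geq C|\xi|^2$ for some $C>0$ and all $\xi\in\dR^n$. Given $g\in L^2(\Omega)$, we look for $f\in L^2(\Omega)$ with
\begin{equation}\label{bvp}
(\ell-\lambda)f=g,\qquad
\tau(\lambda)\,\iota_-f|_{\partial\Omega}=\iota_+\frac{\partial f_D}{\partial\nu_\ell}\Big|_{\partial\Omega}.
\end{equation}
Here $f_D$ is the Dirichlet component of $f$ and $\iota_\pm$ identify $H^{\pm1/2}(\partial\Omega)$ with $L^2(\partial\Omega)$; see Section~\ref{elltriple}. The function $\tau$ takes values in the bounded operators on $L^2(\partial\Omega)$ and is represented by the resolvent of a selfadjoint relation in a Krein space.

Selfadjoint linearizations of $\lambda$-linear elliptic problems go back to J.~Ercolano and M.~Schechter \cite{ES}; see also \cite{BHLN,BL} for further elliptic problems and \cite{CD} for polynomial boundary conditions in the case of finite defect. The general result is due to J.~Behrndt \cite[Theorem~4.2]{B}. He constructs a selfadjoint operator $\widetilde A$ in a Krein space $L^2(\Omega)\times\cK$ whose compressed resolvent solves \eqref{bvp} and is given by Krein's formula. Our aim is a simpler proof of this theorem, including the realization theorem \cite[Theorem~3.1]{B} on which it rests.

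The operator $\widetilde A$ comes from the coupling method of \cite{DHMS00}, which requires $\tau$ to be the Weyl function of a boundary triple. This requirement is the difficult part. In Hilbert spaces the Weyl functions of ordinary and of generalized boundary triples are exactly the uniformly strict and the strict Nevanlinna functions, respectively \cite{LT,DM,DHM}; for Pontryagin spaces see also \cite{Bo}. Other Nevanlinna functions can be treated with multivalued boundary maps and the theory of unitary relations \cite{DHMS06,DHMS09}. In \cite{B}, following the matrix case \cite{B09a,B09b}, the function $\tau$ is split into a strict block and a constant remainder. The strict block and the diagonal constant block are realized separately, and the two triples are then joined so as to restore the off-diagonal entries.

We do not split $\tau$, and strictness plays no role. The representation \eqref{rep} of $\tau$ by a relation $A_0$ and an operator $\gamma_0$ suggests assigning the boundary value $\Gamma_0=x$ to the sum of $\{\gamma_0x,\lambda_0\gamma_0x\}$ and an element of $A_0$. But this sum need not determine $x$. We therefore adjoin two variables $u,v$, whose images are
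\[
u'=x,\qquad v'=0,
\]
and subtract $v$ from the second boundary value $\Gamma_1$. The first equation records $x$, and the free variable $v$ makes the boundary map surjective. On defect elements $\lambda v=v'=0$, so the Weyl function is unchanged. The result is an \emph{ordinary} boundary triple for every $\tau$, which to our knowledge is new; \cite{B} obtains one only under a closed range condition. The theorem on \eqref{bvp} then follows from a single equation on $\partial\Omega$.

Several ingredients are borrowed. The terms of our boundary maps that involve $A_0$ are those of \cite{DM} and \cite[Theorem~3.6]{B}. The indefinite space of pairs $(u,v)$ with neutral defect vectors is Behrndt's device for realizing constants \cite[Lemma~3.10]{B}. Adding Weyl functions by sharing $\Gamma_0$ is familiar from \cite{DHMS00,DHMS09}, and the reduction to the boundary is the usual way to derive Krein's formula. The new point is to attach the pairs $(u,v)$ directly to the unreduced representation of $\tau$.

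Section~\ref{triples} contains the definitions and the one lemma on boundary triples that we need. The realization is constructed in Section~\ref{realization}, and problem \eqref{bvp} is solved in Section~\ref{elliptic}. Apart from elementary operator theory, the proofs use only the classical elliptic facts listed in Section~\ref{elltriple}.

\section{Boundary triples and Weyl functions in Krein spaces}\label{triples}

A linear relation $A$ in a Krein space $(\cK,[\cdot,\cdot])$ is a subspace of $\cK\times\cK$. Its elements are written $\hat k=\{k,k'\}$, and operators are identified with their graphs. The adjoint is
\[
A^+=\bigl\{\{l,l'\}:[k',l]=[k,l']\text{ for all }\{k,k'\}\in A\bigr\}.
\]
It is closed, and $A^{++}=\overline A$. The relation $A$ is symmetric if $A\subset A^+$ and selfadjoint if $A=A^+$. In the latter case its resolvent set $\rho(A)$ is invariant under complex conjugation. In Hilbert spaces we write $^*$ for $^+$. Spaces of bounded operators are denoted by $\cL$. The following notions are those of \cite{DM,D,B}.

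\begin{definition}
Let $S$ be a closed symmetric relation in $\cK$, let $\cG$ be a Hilbert space, and let $\Gamma=(\Gamma_0,\Gamma_1)$ be a linear map from a dense subspace $\dom\Gamma$ of $S^+$ to $\cG\times\cG$. We call $\{\cG,\Gamma_0,\Gamma_1\}$ a \emph{generalized boundary triple} for $S^+$ if $\Gamma_0$ is onto, $S_0:=\ker\Gamma_0$ is selfadjoint, and Green's identity
\begin{equation}\label{green}
[k',l]-[k,l']=(\Gamma_1\hat k,\Gamma_0\hat l)-(\Gamma_0\hat k,\Gamma_1\hat l),\qquad \hat k,\hat l\in\dom\Gamma,
\end{equation}
holds. The triple is \emph{ordinary} if, moreover, $\dom\Gamma=S^+$ and $\Gamma$ is onto.
\end{definition}

Fix such a triple and let $\lambda\in\rho(S_0)$. The map
\begin{equation}\label{coord}
\dom\Gamma\ni\hat k\longmapsto(k'-\lambda k,\,\Gamma_0\hat k)\in\cK\times\cG
\end{equation}
is bijective, because $\Gamma_0$ is onto and $\hat k\mapsto k'-\lambda k$ maps $\ker\Gamma_0$ bijectively onto $\cK$. If $\hat k$ is the preimage of $(0,x)$, put $\gamma(\lambda)x=k$ and $M(\lambda)x=\Gamma_1\hat k$. This defines the \emph{$\gamma$-field} and the \emph{Weyl function} of the triple. The next lemma is standard.

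\begin{lemma}\label{lem}
For $\lambda\in\rho(S_0)$ the operators $\gamma(\lambda)$ and $M(\lambda)$ are bounded, and $M(\bar\lambda)=M(\lambda)^*$. The preimage $\hat k$ of $(h,x)$ under \eqref{coord} satisfies
\[
k=(S_0-\lambda)^{-1}h+\gamma(\lambda)x,\qquad
\Gamma_1\hat k=M(\lambda)x+\gamma(\bar\lambda)^+h .
\]
\end{lemma}

\begin{proof}
The formula for $k$ follows by linearity from the cases $x=0$ and $h=0$. Green's identity for $\hat k$ and $\{\gamma(\bar\lambda)y,\bar\lambda\gamma(\bar\lambda)y\}$ gives
\[
(\Gamma_1\hat k,y)=(x,M(\bar\lambda)y)+[h,\gamma(\bar\lambda)y],\qquad y\in\cG .
\]
Taking $h=0$, and then $x=0$, we see that $M(\bar\lambda)$ and $\gamma(\bar\lambda)$ have everywhere defined adjoints, the first being $M(\lambda)$. They are bounded by the closed graph theorem, and so are $M(\lambda)$ and $\gamma(\lambda)$ by symmetry. The displayed identity is now the formula for $\Gamma_1\hat k$.
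\end{proof}

\section{Realization of $\tau$ as a Weyl function}\label{realization}

Let $\cG$ be a Hilbert space, $A_0$ a selfadjoint relation in a Krein space $\cH$, and $\gamma_0\in\cL(\cG,\cH)$. Let $\cO$ be an open subset of $\rho(A_0)\cap\dC^+$, put $\Lambda=\cO\cup\{\bar\lambda:\lambda\in\cO\}$, and fix $\lambda_0\in\Lambda$. As in \cite{B}, we consider $\cL(\cG)$-valued functions $\tau$ which for $\lambda\in\Lambda$ have the form
\begin{equation}\label{rep}
\tau(\lambda)=\RE\tau(\lambda_0)+\gamma_0^+\bigl((\lambda-\RE\lambda_0)+(\lambda-\lambda_0)(\lambda-\bar\lambda_0)(A_0-\lambda)^{-1}\bigr)\gamma_0,
\end{equation}
where the representation is minimal:
\begin{equation}\label{min}
\cH=\clsp\bigl\{\bigl(I+(\lambda-\lambda_0)(A_0-\lambda)^{-1}\bigr)\gamma_0x:\lambda\in\Lambda,\ x\in\cG\bigr\}.
\end{equation}
In particular, $\Lambda$ lies in the set $\mathfrak h(\tau)$ of points of holomorphy of $\tau$. The behaviour of $\tau$ outside $\Lambda$ is irrelevant below. From \eqref{rep} we read off
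\begin{align}
\IM\tau(\lambda_0)&=(\IM\lambda_0)\,\gamma_0^+\gamma_0,\label{im}\\
\tau(\lambda)-\tau(\lambda_0)&=(\lambda-\lambda_0)\,\gamma_0^+\bigl(I+(\lambda-\bar\lambda_0)(A_0-\lambda)^{-1}\bigr)\gamma_0.\label{diff}
\end{align}

Choose any closed subspace $\cN\subset\cG$ containing $\ker\gamma_0$, for instance $\cN=\cG$. Let $\cK$ be the Krein space $\cH\times\cN\times\cN$ with the inner product
\[
\bigl[(p,u,v),(\tilde p,\tilde u,\tilde v)\bigr]=[p,\tilde p]+(u,\tilde v)+(v,\tilde u).
\]

\begin{theorem}\label{real}
Let $\tau$ satisfy \eqref{rep} and \eqref{min}. There are a closed symmetric operator $S$ in $\cK$ and a generalized boundary triple $\{\cG,\Gamma_0,\Gamma_1\}$ for $S^+$, with $\Lambda\subset\rho(S_0)$, whose Weyl function equals $\tau$ on $\Lambda$. For $\cN=\cG$ the triple is ordinary.
\end{theorem}

\begin{proof}
Let $P$ be the orthogonal projection of $\cG$ onto $\cN$. Let $\cT$ consist of all
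\begin{equation}\label{model}
\hat k=\left\{\begin{pmatrix}h+\gamma_0x\\ u\\ v\end{pmatrix},
\begin{pmatrix}h'+\lambda_0\gamma_0x\\ Px\\ 0\end{pmatrix}\right\},
\qquad \{h,h'\}\in A_0,\quad x\in\cG,\quad u,v\in\cN,
\end{equation}
and set
\[
\Gamma_0\hat k=x,\qquad
\Gamma_1\hat k=\gamma_0^+(h'-\bar\lambda_0h)+\tau(\lambda_0)x-v,\qquad S=\cT^+ .
\]
The maps are well defined. Indeed, if $\hat k=0$, then $\{\gamma_0x,\lambda_0\gamma_0x\}\in A_0$, so $\gamma_0x=0$. Hence $x=Px=0$, and all the parameters in \eqref{model} vanish.

Clearly $\Gamma_0$ is onto. Its kernel $S_0$ is the product of $A_0$ and the zero operator on $\cN\times\cN$, so $S_0$ is selfadjoint and $\Lambda\subset\rho(S_0)$. From $S_0\subset\cT$ we get $S\subset S_0\subset\overline\cT=S^+$. Thus $S$ is closed and symmetric, and $\cT$ is dense in $S^+$. The space $\dom\cT=(\dom A_0+\ran\gamma_0)\times\cN\times\cN$ is dense in $\cK$ by \eqref{min}, so $S=\cT^+$ is an operator.

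By polarization it suffices to check \eqref{green} for $\hat l=\hat k$. Since $[h',h]$ is real, \eqref{im} gives
\begin{align*}
\IM[k',k]&=\IM\bigl([h'+\lambda_0\gamma_0x,\,h+\gamma_0x]+(x,v)\bigr)\\
&=\IM\bigl([h'-\bar\lambda_0h,\,\gamma_0x]+\lambda_0[\gamma_0x,\gamma_0x]-(v,x)\bigr)
=\IM(\Gamma_1\hat k,\Gamma_0\hat k),
\end{align*}
as required.

Now let $k'=\lambda k$ with $\lambda\in\Lambda$. The last row of \eqref{model} gives $v=0$. The first gives $h'-\lambda h=(\lambda-\lambda_0)\gamma_0x$, so $h=(\lambda-\lambda_0)(A_0-\lambda)^{-1}\gamma_0x$ and
\[
h'-\bar\lambda_0h=(\lambda-\lambda_0)\bigl(I+(\lambda-\bar\lambda_0)(A_0-\lambda)^{-1}\bigr)\gamma_0x .
\]
By \eqref{diff}, $\Gamma_1\hat k=\tau(\lambda)x$. Hence the Weyl function is $\tau$.

Finally, let $\cN=\cG$. Then $\Gamma$ is onto because $x$ and $v$ are arbitrary. Also, $\cT$ consists of the pairs $\{(p,u,v),(p',x,0)\}$ with $\{p-\gamma_0x,\,p'-\lambda_0\gamma_0x\}\in A_0$. It is therefore closed, that is, $\cT=S^+$.
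\end{proof}

\begin{remark}
The smallest choice $\cN=\ker\gamma_0$ gives the same space $\cK$ as in \cite{B}, so the negative index does not increase. In particular, $\cK=\cH$ if $\gamma_0$ is injective. As in \cite{B}, the realization is not minimal when $\cN\neq\{0\}$: the vectors $(0,u,0)$ lie in $\ker S$. This eigenvalue can be moved to any $\vartheta\notin\Lambda$ by replacing the entries $Px$ and $0$ in \eqref{model} with $Px+\vartheta u$ and $\bar\vartheta v$.
\end{remark}

\section{The elliptic problem with a $\lambda$-dependent boundary condition}\label{elliptic}

\subsection{Classical facts and a boundary triple for the maximal operator}\label{elltriple}

Let $T$ and $T_D$ be the operators in $L^2(\Omega)$ given by $\ell$ on $H^2_0(\Omega)$ and on $H^2(\Omega)\cap H^1_0(\Omega)$, respectively. The conormal derivative is $\partial f/\partial\nu_\ell=\sum a_{jk}\mathfrak n_j\partial_kf$, where $\mathfrak n$ is the outer unit normal. Fix isomorphisms $\iota_\pm:H^{\pm1/2}(\partial\Omega)\to L^2(\partial\Omega)$ such that $(\iota_-\,\cdot\,,\iota_+\,\cdot\,)$ is the duality pairing extending the $L^2(\partial\Omega)$ inner product. We use the following facts from \cite{LM,G68,G71}.
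\begin{enumerate}
\item[(a)] $T_D$ is selfadjoint with compact resolvent. $T$ is closed, densely defined and symmetric, and $T^*$ acts as $\ell$ on $\Dmax=\{f\in L^2(\Omega):\ell f\in L^2(\Omega)\}$.
\item[(b)] The trace $f\mapsto f|_{\partial\Omega}$ extends to a map $\Dmax\to H^{-1/2}(\partial\Omega)$. For real $\eta\in\rho(T_D)$ it maps $\ker(T^*-\eta)$ bijectively onto $H^{-1/2}(\partial\Omega)$.
\item[(c)] The conormal derivative maps $\dom T_D$ onto $H^{1/2}(\partial\Omega)$ and vanishes on $H^2_0(\Omega)$. For $f\in\Dmax$ and $g\in\dom T_D$,
\[
(\ell f,g)-(f,\ell g)=\Bigl(\iota_-f|_{\partial\Omega},\,\iota_+\frac{\partial g}{\partial\nu_\ell}\Big|_{\partial\Omega}\Bigr).
\]
\end{enumerate}

Fix a real $\eta\in\rho(T_D)$. For $f\in\Dmax$ put $f_D=(T_D-\eta)^{-1}(\ell-\eta)f$ and $f_\eta=f-f_D$. This is the direct sum decomposition $\Dmax=\dom T_D\dotplus\ker(T^*-\eta)$. For $\hat f=\{f,\ell f\}\in T^*$ set
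\[
\Upsilon_0\hat f=\iota_-f|_{\partial\Omega}=\iota_-f_\eta|_{\partial\Omega},\qquad
\Upsilon_1\hat f=-\iota_+\frac{\partial f_D}{\partial\nu_\ell}\Big|_{\partial\Omega}.
\]
These boundary maps go back to G.~Grubb \cite{G68}; see also \cite{BGW} and \cite[Proposition~4.1]{B}.

\begin{proposition}\label{ell}
$\{L^2(\partial\Omega),\Upsilon_0,\Upsilon_1\}$ is an ordinary boundary triple for $T^*$ with $\ker\Upsilon_0=T_D$, and both maps vanish on $T$.
\end{proposition}

\begin{proof}
Split $f,g\in\Dmax$ into their components. In $(\ell f,g)-(f,\ell g)$ the pairs $f_D,g_D$ and $f_\eta,g_\eta$ contribute nothing. By (c), the two mixed pairs contribute $(\Upsilon_1\hat f,\Upsilon_0\hat g)-(\Upsilon_0\hat f,\Upsilon_1\hat g)$. The other claims follow from (a)--(c), since $f_D$ and $f_\eta$ can be chosen independently.
\end{proof}

From now on $\gamma$ and $M$ denote the $\gamma$-field and the Weyl function of this triple.

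\subsection{The solution operator}

Let $\tau$ satisfy \eqref{rep} and \eqref{min} with $\cG=L^2(\partial\Omega)$. By Theorem~\ref{real} there are a closed symmetric operator $S$ in a Krein space $\cK$ and a generalized boundary triple $\{\cG,\Gamma_0,\Gamma_1\}$ for $S^+$, with $\Lambda\subset\rho(S_0)$, whose Weyl function equals $\tau$ on $\Lambda$. We fix \emph{any} such realization, not necessarily the one built above, and denote its $\gamma$-field by $\gamma_\tau$. In the Krein space $L^2(\Omega)\times\cK$ define
\[
\widetilde A=\left\{\left\{\begin{pmatrix}f\\k\end{pmatrix},\begin{pmatrix}\ell f\\k'\end{pmatrix}\right\}:
\begin{array}{l}
\hat f\in T^*,\quad \hat k\in\dom\Gamma,\\[2pt]
\Upsilon_0\hat f=\Gamma_0\hat k,\quad \Upsilon_1\hat f+\Gamma_1\hat k=0
\end{array}\right\},
\]
and put
\[
\cU=\bigl\{\lambda\in\Lambda:(M(\lambda)+\tau(\lambda))^{-1}\in\cL(\cG)\bigr\}.
\]
The following is \cite[Theorem~4.2]{B}.

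\begin{theorem}\label{main}
Suppose that $\cU$ contains a point $\mu\in\cO$. Then $\widetilde A$ is a selfadjoint operator in $L^2(\Omega)\times\cK$ which extends $T$, and $\cU\subset\rho(\widetilde A)\cap\rho(T_D)\cap\mathfrak h(\tau)$. For $\lambda\in\cU$ and $g\in L^2(\Omega)$, problem \eqref{bvp} has exactly one solution $f\in\Dmax$, namely
\begin{equation}\label{krein}
f=P_{L^2}(\widetilde A-\lambda)^{-1}\begin{pmatrix}g\\0\end{pmatrix}
=(T_D-\lambda)^{-1}g-\gamma(\lambda)\bigl(M(\lambda)+\tau(\lambda)\bigr)^{-1}\gamma(\bar\lambda)^*g,
\end{equation}
where $P_{L^2}$ is the projection onto the first component.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We show that $\widetilde A$ is a symmetric operator extending $T$. Symmetry follows by adding the Green identities of the two triples, since the coupling conditions make the boundary terms cancel. Taking $\hat f\in T$ and $\hat k=0$ shows that $\widetilde A$ extends $T$. If an element of $\widetilde A$ has $f=0$ and $k=0$, then $\hat f=0$ and hence $\Gamma\hat k=0$. By \eqref{green}, $\hat k\in(\dom\Gamma)^+=S$, so $k'=0$. Thus $\widetilde A$ is an operator.

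\smallskip\noindent
\textbf{Step 2.} Fix $\lambda\in\Lambda\subset\rho(T_D)\cap\rho(S_0)\cap\mathfrak h(\tau)$, $g\in L^2(\Omega)$ and $h\in\cK$. By \eqref{coord}, for each $x\in\cG$ there is exactly one pair $\hat f\in T^*$, $\hat k\in\dom\Gamma$ with
\[
\ell f-\lambda f=g,\qquad k'-\lambda k=h,\qquad \Upsilon_0\hat f=\Gamma_0\hat k=x .
\]
By Lemma~\ref{lem} it satisfies
\begin{equation}\label{param}
\begin{aligned}
f&=(T_D-\lambda)^{-1}g+\gamma(\lambda)x,&\qquad \Upsilon_1\hat f&=M(\lambda)x+\gamma(\bar\lambda)^*g,\\
k&=(S_0-\lambda)^{-1}h+\gamma_\tau(\lambda)x,&\qquad \Gamma_1\hat k&=\tau(\lambda)x+\gamma_\tau(\bar\lambda)^+h .
\end{aligned}
\end{equation}
So the solutions of $(\widetilde A-\lambda)(f,k)^\top=(g,h)^\top$ are exactly the pairs \eqref{param} for which
\begin{equation}\label{bdry}
\bigl(M(\lambda)+\tau(\lambda)\bigr)x=-\gamma(\bar\lambda)^*g-\gamma_\tau(\bar\lambda)^+h .
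\end{equation}
The boundary condition in \eqref{bvp} reads $\Upsilon_1\hat f+\tau(\lambda)\Upsilon_0\hat f=0$. So the solutions of \eqref{bvp} are exactly the functions $f$ in \eqref{param} for which \eqref{bdry} holds with $h=0$.

If $\lambda\in\cU$, then \eqref{bdry} has a unique solution $x$, and it depends continuously on $(g,h)$. Hence $\lambda\in\rho(\widetilde A)$, and \eqref{bvp} has a unique solution, given by both expressions in \eqref{krein}.

\smallskip\noindent
\textbf{Step 3.} By Lemma~\ref{lem}, $M(\bar\mu)+\tau(\bar\mu)=(M(\mu)+\tau(\mu))^*$, so $\mu,\bar\mu\in\cU\subset\rho(\widetilde A)$. Therefore $\ker(\widetilde A^+-\mu)=\ran(\widetilde A-\bar\mu)^{[\perp]}=\{0\}$. The injective relation $\widetilde A^+-\mu$ extends the surjective operator $\widetilde A-\mu$, so the two coincide and $\widetilde A=\widetilde A^+$.
\end{proof}

The remaining material is not needed for the proof.

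\begin{remark}
For $g=0$ and $h=0$, Step 2 shows that for every $\lambda\in\Lambda$ the projection $P_{L^2}$ maps $\ker(\widetilde A-\lambda)$ bijectively onto the solution space of the homogeneous problem \eqref{bvp}. Indeed, both spaces are parametrized by $x\in\ker(M(\lambda)+\tau(\lambda))$. This recovers \cite[Proposition~4.5]{B}.
\end{remark}

\begin{remark}\label{ordinary}
If we use Theorem~\ref{real} with $\cN=\cG$, then $\widetilde A$ is selfadjoint even when $\cU$ is empty. The product of the two triples is then ordinary, and $\widetilde A$ is the preimage under its boundary map of the selfadjoint relation $\{\{(x,x),(y,-y)\}:x,y\in\cG\}$ in $\cG\times\cG$. For ordinary triples, the preimage of a selfadjoint relation is selfadjoint \cite{D}.
\end{remark}

\subsection{An example: A linear function with degenerate leading coefficient}

Let $\tau(\lambda)=\alpha+\lambda\beta$ with selfadjoint $\alpha,\beta\in\cL(\cG)$, where $\beta$ need be neither invertible nor semidefinite. Then \eqref{rep} and \eqref{min} hold with $\cO=\dC^+$ and
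\[
\cH=(\ker\beta)^\perp,\qquad [\cdot,\cdot]=\bigl((\sgn\beta)\,\cdot\,,\cdot\bigr),\qquad
A_0=\{0\}\times\cH,\qquad \gamma_0=|\beta|^{1/2}.
\]
Take $\cN=\cG$ and write $x=\iota_-f|_{\partial\Omega}$. The solution operator is
\[
\widetilde A\,(f,p,u,v)^\top=(\ell f,\,p',\,x,\,0)^\top .
\]
Its domain consists of all $(f,p,u,v)\in\Dmax\times\cH\times\cG\times\cG$ such that
\[
p=|\beta|^{1/2}x\qquad\text{and}\qquad
\iota_+\frac{\partial f_D}{\partial\nu_\ell}\Big|_{\partial\Omega}=\alpha x+(\sgn\beta)|\beta|^{1/2}p'-v
\]
for some, necessarily unique, $p'\in\cH$. It is selfadjoint by Remark~\ref{ordinary}, and for $\lambda\in\cU$ its compressed resolvent solves \eqref{bvp}.

\begin{thebibliography}{99}

\bibitem{B} J.~Behrndt, \emph{A class of nonlinear elliptic boundary value problems}, arXiv:0812.4117 (2008).

\bibitem{B09a} J.~Behrndt, \emph{Boundary value problems with eigenvalue depending boundary conditions}, Math. Nachr. \textbf{282} (2009), 659--689.

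\bibitem{B09b} J.~Behrndt, \emph{Realization of nonstrict matrix Nevanlinna functions as Weyl functions of symmetric operators in Pontryagin spaces}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2685--2696.

\bibitem{BL} J.~Behrndt and M.~Langer, \emph{Boundary value problems for elliptic partial differential operators on bounded domains}, J. Funct. Anal. \textbf{243} (2007), 536--565.

\bibitem{BHLN} P.~Binding, R.~Hryniv, H.~Langer and B.~Najman, \emph{Elliptic eigenvalue problems with eigenparameter dependent boundary conditions}, J. Differential Equations \textbf{174} (2001), 30--54.

\bibitem{Bo} M.~Borogovac, \emph{Characterization of Weyl functions in the class of operator-valued generalized Nevanlinna functions}, Sarajevo J. Math. \textbf{20} (2024), 149--171.

\bibitem{BGW} B.M.~Brown, G.~Grubb and I.G.~Wood, \emph{$M$-functions for closed extensions of adjoint pairs of operators with applications to elliptic boundary problems}, Math. Nachr. \textbf{282} (2009), 314--347.

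\bibitem{CD} B.~\'Curgus and A.~Dijksma, \emph{Operators without eigenvalues in finite-dimensional vector spaces: Linearization and spectral equivalence}, arXiv:2607.20837 (2026).

\bibitem{D} V.A.~Derkach, \emph{On generalized resolvents of Hermitian relations in Krein spaces}, J. Math. Sci. \textbf{97} (1999), 4420--4460.

\bibitem{DHM} V.A.~Derkach, S.~Hassi and M.M.~Malamud, \emph{Generalized boundary triples, Weyl functions and inverse problems}, arXiv:1706.07948 (2017).

\bibitem{DHMS00} V.A.~Derkach, S.~Hassi, M.M.~Malamud and H.S.V.~de~Snoo, \emph{Generalized resolvents of symmetric operators and admissibility}, Methods Funct. Anal. Topology \textbf{6} (2000), no.~3, 24--55.

\bibitem{DHMS06} V.A.~Derkach, S.~Hassi, M.M.~Malamud and H.S.V.~de~Snoo, \emph{Boundary relations and their Weyl families}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5351--5400.

\bibitem{DHMS09} V.A.~Derkach, S.~Hassi, M.M.~Malamud and H.S.V.~de~Snoo, \emph{Boundary relations and generalized resolvents of symmetric operators}, Russ. J. Math. Phys. \textbf{16} (2009), 17--60.

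\bibitem{DM} V.A.~Derkach and M.M.~Malamud, \emph{The extension theory of Hermitian operators and the moment problem}, J. Math. Sci. \textbf{73} (1995), 141--242.

\bibitem{ES} J.~Ercolano and M.~Schechter, \emph{Spectral theory for operators generated by elliptic boundary problems with eigenvalue parameter in boundary conditions, I, II}, Comm. Pure Appl. Math. \textbf{18} (1965), 83--105, 397--414.

\bibitem{G68} G.~Grubb, \emph{A characterization of the non-local boundary value problems associated with an elliptic operator}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 425--513.

\bibitem{G71} G.~Grubb, \emph{On coerciveness and semiboundedness of general boundary problems}, Israel J. Math. \textbf{10} (1971), 32--95.

\bibitem{LT} H.~Langer and B.~Textorius, \emph{On generalized resolvents and $Q$-functions of symmetric linear relations (subspaces) in Hilbert space}, Pacific J. Math. \textbf{72} (1977), 135--165.

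\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\end{thebibliography}

\end{document}
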